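\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\rtG}{\operatorname{rt}\calG}
\newcommand{\La}{\Lambda}
\newcommand{\tip}{\operatorname{tip}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ol}{\overline}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}

\title{Finite cores and the computability of resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Green and Solberg gave an algorithm for projective resolutions over
$kQ/I$ when $I$ has a finite right Gr\"obner basis. We give an algorithm
under a much weaker hypothesis, the existence of a finite core. For
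graded algebras this hypothesis is equivalent to an additive bound on
the degrees of syzygies. We also construct, in characteristic zero, a
coherent algebra of global dimension two with a finite Gr\"obner basis
over which no algorithm computes resolutions.
\end{abstract}
\maketitle

\section{Introduction}
A projective resolution is computed one kernel at a time, and over a
noncommutative algebra the difficulty is to know when all generators of
a kernel have been found. Let $\La=kQ/I$ be a quotient of a path algebra.
Green and Solberg \cite[Theorem 5.2]{GS} resolve every finitely presented
$\La$-module algorithmically if $I$ has a Gr\"obner basis $\calG$ whose
associated right Gr\"obner basis $\rtG$ is finite. For a quiver with one
vertex this means that $\La$ is free or finite dimensional. Algorithms
for finitely generated right ideals are known over algebras with
$R$-processing, which include finitely presented monomial algebras
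(Piontkovski \cite{P1,P2}, see also Iyudu \cite{Iy}), and over group
algebras of virtually free groups (Madlener and Reinert \cite{MR}). For
an arbitrary finite $\calG$ one can resolve special modules, namely
those having a finite Gr\"obner basis themselves
\cite{An,GS,Ko}, and graded modules can be resolved up to a prescribed
degree \cite{LS}. On the other hand, Ivanov-Pogodaev and Malev \cite{IM}
constructed an algebra with a finite Gr\"obner basis whose zero divisors
cannot be recognized.

Our first aim is to remove the requirement that $\rtG$ be finite. We
replace it by the existence of a \emph{finite core}: a finitely generated
right ideal contained in $I$, modulo which representatives of the elements
of $\La$ can be chosen compatibly with left multiplication by vertices
and arrows. In Section \ref{sec:main} we describe a step that computes a
syzygy from such a right ideal, and we prove that the step is always
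correct if and only if the right ideal is a core. In Section
\ref{sec:res} we obtain an algorithm that resolves every finitely
presented module (Theorem \ref{thm:algorithm}). It needs neither a
Gr\"obner basis nor a grading, and it comes with bounds on the ranks and
on the cost. It applies to the algebras of \cite[Theorem 5.2]{GS}, to the
other two classes above, and to further algebras, including the tensor
product of any of these with a polynomial or Weyl algebra. In Section
\ref{sec:graded} we show that a finitely presented graded algebra has a
finite core exactly when generators of degree at most $d$ always have
their syzygies generated in degrees at most $d+c$, for a constant $c$.
In that case a core can be found from the defining relations.

Our second aim is to settle the statement one would most like to have:
that an algorithm exists whenever $\calG$ is finite and every finitely
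presented module has a resolution by finitely generated projectives, that
is, whenever $\La$ is right coherent. The stopping problem for coherent
algebras is raised in \cite{P2}. That paper gives noetherian algebras
with no uniform bound on the degrees of syzygies, which does not exclude
an algorithm, and \cite{IM} does not address coherence. In Section
\ref{sec:growth} we show that, over any field, an algorithm can fail to
exist when both $\La$ and $\rtG$ have linear growth. In the last section
we disprove the statement over every computable field of characteristic
zero, with an algebra that is coherent on both sides and has global
dimension two (Theorem \ref{thm:coherent}).

\section{Preliminaries}\label{sec:prelim}
This section fixes notation and records a lemma on submodules of free
modules over tensor algebras. Let $k$ be a field, assumed computable
whenever algorithms are discussed. Modules are right modules unless we
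say otherwise, and matrices act on columns from the left.

For a finite quiver $Q$, with vertices $Q_0$ and arrows $Q_1$, we follow
the conventions of \cite{GS}. Paths are composed from left to right.
Given an admissible order, $\tip(g)$ is the largest path occurring in
$g$. A set $\calG\subseteq I$ of uniform elements is a Gr\"obner basis
if the paths divisible by no tip of $\calG$, called \emph{normal} paths,
give a basis of $kQ/I$. For $\calG$ tip-reduced, $\rtG$ consists of the
elements $pg$, with $p$ a path and $g\in\calG$, such that the only
occurrence of a tip of $\calG$ in $p\tip(g)$ is the final one. It
generates $I$ as a right ideal \cite{G}. We obtain admissible orders by
giving the arrows positive integer weights and comparing paths first by
weight and then lexicographically from the left.

We need a slightly more general setting than path algebras. Let $S$ be a
right noetherian $k$-algebra, and let $W$ be an $S$-bimodule, central
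over $k$, that is finitely generated projective on the right and flat on
the left. Put
\[R=T_S(W)=\bigoplus_{j\ge0}R_j,\qquad R_j=W^{\otimes_S j}.\]
The path algebra is the case $S=kQ_0$, $W=kQ_1$. We call $R$
\emph{effective} if the arithmetic of $S$ is computable, there are
algorithms that solve finite linear systems over $S$ and give generators
of their solution modules, and $W$ is given by an idempotent matrix with
a computable left action of $S$. Path algebras are effective.

A matrix is \emph{linear} if its entries lie in $R_{\le1}$. Every finitely
presented module over a quotient of $R$ has a linear presentation matrix,
which can be found by Higman's trick. Namely, a term $\varepsilon wr$ in
a relation, with $\varepsilon$ a generator and $w\in W$, is replaced by
$\varepsilon'r$, where $\varepsilon'$ is a new generator subject to
$\varepsilon'=\varepsilon w$.

Let $P=R^n$, graded by $P_j=(R_j)^n$, and fix $\ell\ge1$. For an
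$S$-submodule $V$ of $P_{\le\ell}$ put $V'=V\cap P_{\le\ell-1}$, and let
$\ol V\cong V/V'$ be the projection of $V$ to $P_\ell$. We say that $V$
is \emph{closed} if $V'W\subseteq V$. Replacing $V$ by $V+V'W$ does not
change $VR$. Since $P_{\le\ell}$ is noetherian, finitely many such
replacements lead to a closed submodule, the \emph{closure} of $V$.

The next lemma takes the place of right tip-reduction. The coherence it
implies belongs to the theory of Waldhausen \cite{W} and \AA berg
\cite{Ab}; see also \cite{BZ}. We prove the form that we use.

\begin{lem}\label{lem:closed}
Let $V\subseteq P_{\le\ell}$ be closed, let $K=VR$, and let $N_j$ be the
image of $P_{\le j}$ in $N=P/K$.
\begin{enumerate}
\item[(a)] The sequence
$V'\otimes_SW\otimes_SR\xrightarrow{\lambda}V\otimes_SR
\xrightarrow{\mu}K\to0$ is exact, where $\mu$ is multiplication and
$\lambda(v\otimes w\otimes r)=vw\otimes r-v\otimes wr$.
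\item[(b)] $N_{\ell+j}/N_{\ell+j-1}\cong(P_\ell/\ol V)\otimes_SR_j$ as
$S$-modules, for all $j\ge0$.
\end{enumerate}
In particular $R$ is right coherent.
\end{lem}
\begin{proof}
Clearly $\mu\lambda=0$. Let $z=z_0+\dots+z_j$ with $z_i\in V\otimes R_i$
and $j\ge1$, and suppose that $\mu(z)\in P_{\le\ell+j-1}$. The map
$\ol V\otimes R_j\to P_\ell\otimes R_j=P_{\ell+j}$ is injective, because
$R_j$ is flat on the left. Hence $z_j$ vanishes in $\ol V\otimes R_j$,
and so it comes from $V'\otimes R_j$. Therefore $z$ is congruent modulo
$\Img\lambda$ to an element of $V\otimes R_{\le j-1}$.

By repetition, an element $z$ with $\mu(z)\in P_{\le\ell+i}$, $i\ge0$,
is congruent to an element of $V\otimes R_{\le i}$. As $\mu$ is injective
on $V\otimes R_0=V$, this proves (a). It also gives
$K\cap P_{\le\ell+j}=VR_{\le j}$, whose projection to $P_{\ell+j}$ is
$\ol V\otimes R_j$. This proves (b). Finally, every finitely generated
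submodule of $P$ is generated by a closed $V$ for some $\ell$, and it is
finitely presented by (a).
\end{proof}

The lemma explains how restrictive finiteness of $\rtG$ is. Let $R$ be a
free algebra and let $K=I$ be an ideal that is finitely generated as a
right ideal. If $\xi\in R_\ell\setminus\ol V$, then (b) shows that
$\xi r\notin I$ for all $r\ne0$, so $I=0$. If there is no such $\xi$,
then $R/I$ is finite dimensional.

\section{The main step}\label{sec:main}
In this section we pass from a linear presentation of a module to a
linear presentation of its first syzygy, computing only in $R$.

Let $I$ be an ideal of $R$ and $\La=R/I$. A bar on an element or matrix
denotes reduction modulo $I$. A right ideal $I_0\subseteq I$ is a
\emph{core} of $I$ if, for all finite dimensional subspaces
$E\subseteq R_{\le1}$ and $U\subseteq\La$, there is a $k$-linear section
$\sigma\colon\La\to R$ of the projection such that
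\begin{equation}\label{eq:core}
a\,\sigma(u)-\sigma(\ol au)\in I_0\qquad(a\in E,\ u\in U).
\end{equation}
The core is \emph{finite} if it is finitely generated as a right ideal.
The left side of \eqref{eq:core} always lies in $I$, so $I$ is a core of
itself. The sections play no part in the computation and need not be
computable.

Let $I_0\subseteq I$ be a right ideal with generators
$h_1,\dots,h_p\in R_{\le\ell}$, where $\ell\ge1$. Write $I_0^{(n)}$ for the
direct sum of $n$ copies of $I_0$, and $\varepsilon_i$ for the standard
basis vectors of a free module. Let $\varphi$ be a linear $n\times m$
matrix, and put $M=\Coker\ol\varphi$, so that
$\Omega^1_\La(M)=\Img\ol\varphi$.

Let $V\subseteq(R_{\le\ell})^n$ be the closure of the $S$-module
generated by the columns of $\varphi$ and the elements
$\varepsilon_ih_j$. Choose generators $v_1,\dots,v_t$ of $V$ over $S$,
and let $v$ be the matrix with these columns. Let $\psi$ be the linear
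matrix with $t$ rows and the following columns.
\begin{enumerate}
\item[(i)] Generators of the module of $S$-linear relations among
$v_1,\dots,v_t$.
\item[(ii)] One column $\sum_i\varepsilon_i(s_iw-s_i')$ for each of
finitely many generators $\sum_iv_is_i$ of $V'$ and $w$ of $W_S$, where
$s_i,s_i'\in S$ and $\sum_iv_is_iw=\sum_iv_is_i'$.
\item[(iii)] For each $\varepsilon_ih_j$, one column over $S$ that
expresses it in terms of $v_1,\dots,v_t$.
\end{enumerate}
By Lemma \ref{lem:closed}(a), the columns (i) and (ii) present
$VR=\varphi R^m+I_0^{(n)}$. Hence
\[\Coker\psi\cong Y:=(\varphi R^m+I_0^{(n)})/I_0^{(n)}.\]
Since $\Img\ol v=\Img\ol\varphi$, we have a complex
\begin{equation}\label{eq:step}
\La^{m'}\xrightarrow{\ol\psi}\La^t\xrightarrow{\ol v}\La^n\to M\to0
\end{equation}
that is exact except possibly at $\La^t$.

\begin{thm}\label{thm:step}
For a finitely generated right ideal $I_0\subseteq I$ the following are
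equivalent.
\begin{enumerate}
\item[(a)] $I_0$ is a core of $I$.
\item[(b)] For every linear $n\times m$ matrix $\varphi$, each element of
$\Ker\ol\varphi$ lifts to some $z\in R^m$ with $\varphi z\in I_0^{(n)}$.
\item[(c)] For every linear matrix $\varphi$, the complex
\eqref{eq:step} is exact.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (a) and let $u\in\Ker\ol\varphi$. Let $E$ be spanned by the
entries of $\varphi$ and $U$ by the coordinates of $u$. Applying $\sigma$
to coordinates gives
$\varphi\sigma(u)\equiv\sigma(\ol\varphi u)=0$ modulo $I_0^{(n)}$. This
proves (b).

Assume (b), and let $E$ and $U$ be given. Extend a basis $u_1,\dots,u_r$
of $U$ to a basis $u_1,\dots,u_m$ of $U+EU$. For $a$ in a basis of $E$
and $i\le r$, write $\ol au_i=\sum_j\gamma^a_{ij}u_j$ with
$\gamma^a_{ij}\in k$. The system
\[aX_i-\sum_j\gamma^a_{ij}X_j=0\]
has a linear matrix, and $(u_j)$ solves it over $\La$. Let $(z_j)$ be a
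lift as in (b). Any section with $\sigma(u_j)=z_j$ satisfies
\eqref{eq:core}. This proves (a).

Finally, put $Z=\{z\in R^m\mid\varphi z\in I_0^{(n)}\}$. Then
$Y\cong R^m/Z$, and therefore
$\Coker\ol\psi\cong Y/YI\cong\La^m/\ol Z$. The complex \eqref{eq:step} is
exact precisely when the natural map $Y/YI\to\Img\ol\varphi$ is
injective, that is, when $\ol Z=\Ker\ol\varphi$. Thus (b) and (c) are
equivalent.
\end{proof}

\section{Constructing resolutions}\label{sec:res}
We now iterate the main step, and then give conditions under which a
finite core exists. Since $\psi$ is again linear, the same core and the
same $\ell$ serve at every stage.\medskip

\noindent{\bf INPUT}: Generators of a finite core in $R_{\le\ell}$, an
integer $N\ge1$, and a linear $n\times m$ matrix $\varphi$ presenting
$M$.\smallskip

\noindent{\bf OUTPUT}: Matrices $v^{(1)},\dots,v^{(N)}$ over
$R_{\le\ell}$.
\begin{enumerate}
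\item[1.] For $j=1,\dots,N$:
\begin{enumerate}
\item[1.1] Compute the closed module $V$ attached to $\varphi$.
\item[1.2] Output the matrix $v^{(j)}$ of a finite generating set of $V$.
\item[1.3] Compute $\psi$, and replace $\varphi$ by $\psi$.
\end{enumerate}
\end{enumerate}\medskip
Put $L^0=\La^n$, let $L^j$ be free on the columns of $v^{(j)}$, and let
$e^j\colon L^j\to L^{j-1}$ be the reduction of $v^{(j)}$. We arrive at
the following result.

\begin{thm}\label{thm:algorithm}
Let $\La=R/I$, where $I$ has a finite core, and let $M$ be any finitely
presented $\La$-module.
\begin{enumerate}
\item[(a)] The sequence
$\cdots\to L^2\xrightarrow{e^2}L^1\xrightarrow{e^1}L^0\to M\to0$ is a
resolution by finitely generated free modules. In particular $\La$ is
right coherent.
\item[(b)] If $R$ is effective, the construction is an algorithm.
\item[(c)] If $R=kQ$ and $C=\dim_kR_{\le\ell}$, then $L^j$ can be taken
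of rank at most $C^jn$. For fixed $\La$, the first $N$ maps are found with
a number of field operations polynomial in $N+m+C^Nn$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{thm:step}, the matrix $\psi$ of stage $j$ satisfies
$\Img\ol\psi=\Ker e^j$. The next stage gives $\Img e^{j+1}=\Img\ol\psi$.
This proves (a).

Each stage consists of forming sums, intersections and relation modules,
and testing membership, for submodules of finitely generated projective
$S$-modules. The computation of the closure stops as soon as the test
$V'W\subseteq V$ succeeds. This proves (b).

For (c), take for $v_1,\dots,v_t$ a $k$-basis of $V$ each member of which
is fixed by right multiplication by a vertex. Then $t\le Cn$, the closure
is reached after at most $Cn$ enlargements, and $\psi$ needs at most
$t+t|Q_1|+np$ columns. All the work is Gaussian elimination in spaces of
dimension at most $Cn$. Now apply this at each stage.
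\end{proof}

Exponential growth in (c) cannot be avoided, since the simple module over
$k\langle x,y\rangle/(x,y)^2$ has Betti numbers $2^j$. Case (a) of the
next result is the setting of \cite[Theorem 5.2]{GS}. The algebras with
$R$-processing, in which a product of normal paths is reduced in a
bounded number of steps \cite{P1,P2}, fall under (b). Group algebras of
finitely generated virtually free groups fall under (c), because the
group algebra of a free group has a Gr\"obner basis as in (b) and the
proof of (c) extends to it, as we note below.

\begin{prop}\label{prop:cores}
Let $R=kQ$. Then $I$ has a finite core in each of the following cases.
\begin{enumerate}
\item[(a)] $I$ is finitely generated as a right ideal, for instance
$\rtG$ is finite.
\item[(b)] $I$ has a finite Gr\"obner basis $\calG$, and there is an
integer $b$ such that each product of an arrow and a normal path can be
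brought to normal form using only elements $ugq$ with $g\in\calG$ and $u$
a path of length at most $b$. This holds if the number of reductions
needed is bounded. It also holds if all paths occurring in $\calG$, other
than the tips, have length at most one.
\item[(c)] $\La$ is free of finite rank as a right module over a
subalgebra $F/J$, where $F$ is a finitely generated free algebra and $J$
has a finite core.
\end{enumerate}
\end{prop}
\begin{proof}
In (a) take $I_0=I$. In (b) let $\sigma$ be the normal form and take
$I_0=R_{\le b}\calG R$. To check the two special cases, let $l$ bound
the lengths of the paths in $\calG$. After $j$ reductions, every path
present has the form $uq$ with $q$ normal and $u$ of length at most
$1+jl$, and any tip in it begins within $u$. This settles the first case.
In the second case $u$ stays of length at most one, so any tip begins at
the left end and $b=0$ suffices.

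For (c), lift $F\to\La$ to an algebra map $\alpha\colon F\to R$, and let
$b_1,\dots,b_r\in R$ lift a basis of $\La$ over $F/J$. For each vertex or
arrow $a$ choose $f^a_{ji}\in F$ such that
$h_{a,i}=ab_i-\sum_jb_j\alpha(f^a_{ji})$ lies in $I$. Let $J_0$ be a
finite core of $J$, and let $s\ge1$ bound the degrees of the $f^a_{ji}$.
For a section $\tau\colon F/J\to F$ put
$\sigma(\sum_i\ol{b_i}u_i)=\sum_ib_i\alpha(\tau(u_i))$. Then
\[a\sigma(\ol{b_i}u)-\sigma(\ol a\,\ol{b_i}u)=h_{a,i}\,\alpha(\tau(u))+
\sum_jb_j\,\alpha\bigl(f^a_{ji}\tau(u)-\tau(f^a_{ji}u)\bigr).\]
Choose $\tau$ to satisfy \eqref{eq:core} on $F_{\le s}U'$, where $U'$ is
any given finite dimensional subspace of $F/J$. Applying \eqref{eq:core}
one letter at a time gives $f\tau(u)-\tau(fu)\in F_{\le s}J_0$ for
$f\in F_{\le s}$ and $u\in U'$. Hence the $h_{a,i}$ and the
$b_j\alpha(F_{\le s}J_0)$ generate a finite core of $I$.
\end{proof}

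For a virtually free group, take $F/J$ in (c) to be the group algebra of
a free subgroup of finite index. Its relations $xx^{-1}-1$ and
$x^{-1}x-1$ satisfy (b). Finite cores also survive the introduction of
coefficients.

\begin{prop}\label{prop:coeff}
Let $I\subseteq kQ$ have a finite core $I_0$, and let $S_0$ be a right
noetherian $k$-algebra. Then $S_0\otimes_kI_0$ is a finite core of
$S_0\otimes_kI$ in the tensor algebra $S_0\otimes_kkQ$ over
$S_0\otimes_kkQ_0$.
\end{prop}
\begin{proof}
A finite dimensional subspace of $S_0\otimes\La$ lies in $S_0\otimes U$
with $U$ finite dimensional. Use the section $\mathrm{id}\otimes\sigma$,
where $\sigma$ is chosen for $U$ and $E=(kQ)_{\le1}$.
\end{proof}

Thus Theorem \ref{thm:algorithm} resolves all finitely presented modules
over $S_0\otimes\La$ when $S_0$ is, for example, a finitely generated
commutative algebra, a Weyl algebra, or the enveloping algebra of a
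finite dimensional Lie algebra. Linear systems over these rings are
solved by Gr\"obner methods \cite{KW}.

\begin{example}
Let $R=k\langle x,y\rangle$ and $g=xy^2-x-y$. The set $\calG=\{g\}$ is a
Gr\"obner basis for a length-lexicographic order. Here $\rtG$ is
infinite, as it contains all $y^ig$. The number of reductions is
unbounded as well, since $xy^{2n}$ has normal form
$x+y+y^3+\dots+y^{2n-1}$. Nevertheless $gR$ is a core, by Proposition
\ref{prop:cores}(b). For $\varphi=(x)$ we have $xR+gR=xR\oplus yR$. So $Y$
has generators $x,y$ and the single relation $x(y^2-1)=y$, and it is free
on $x$. Hence $0\to\La\xrightarrow{x}\La\to\La/x\La\to0$ is exact.
\end{example}

\section{Resolutions over graded algebras}\label{sec:graded}
In this section we characterize the graded algebras with a finite core.
Let $R=kQ$, and let $I$ be generated by finitely many length homogeneous
elements, of degrees at most $l$.

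Fix $c\ge0$. We have $\La\otimes_{R_0}R_{c+1}=R_{>c}/IR_{c+1}$, and the
kernel of the map from this left module onto $\La_{>c}$ is spanned by
elements $ugq$, where $g$ is a generator of $I$ and $q$ has length at most
$c$. Hence $\La_{>c}$ is a finitely presented left module, with generators
in degree $c+1$ and relations in degrees at most $c+l+1$.

\begin{thm}\label{thm:graded}
The following are equivalent.
\begin{enumerate}
\item[(a)] $I$ has a finite core.
\item[(b)] There is $c\ge0$ such that every degree zero map between
finitely generated graded free $\La$-modules, with source generated in
degrees at most $d$, has its kernel generated in degrees at most $d+c$.
\item[(c)] For some $c\ge0$ there are homomorphisms of left
$\La$-modules $\delta_a\colon\La_{>c}\to\La$ of degree $-1$, one for each
arrow $a$, such that $u=\sum_a\delta_a(u)a$ for all $u\in\La_{>c}$.
\end{enumerate}
If \emph{(c)} holds, then $(I\cap R_{\le c+1})R$ is a core.
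\end{thm}
\begin{proof}
Assume (a), with $I_0$ generated in $R_{\le\ell}$. Lift the given map to
a degree zero map $\varphi\colon R^m\to R^n$, and let
$u\in\Ker\ol\varphi$. Choose $\sigma$ for $E=R_{\le1}$ and $U=\La_{\le D}$
with $D$ large. Applying \eqref{eq:core} one arrow at a time gives
\[q\sigma(u_j)-\sigma(\ol qu_j)\in R_{\le s}I_0
\subseteq(I\cap R_{\le s+\ell})R\]
for every path $q$ of length $s$ occurring in $\varphi$. If the $i$-th
generator of the target has degree $d_i$, then $s\le d-d_i$ in row $i$.
So $\varphi\sigma(u)$ lies in the submodule $H$ generated by the
homogeneous elements of $I^{(n)}$ of degree at most $d+\ell$. Thus
$\Ker\ol\varphi$ is the image of $\varphi^{-1}(H)$.

Let $F\to H$ be a surjection with $F$ graded free and generated in degrees
at most $d+\ell$. Then $\varphi^{-1}(H)$ is an image of the kernel of
$R^m\oplus F\to R^n$. Since $R$ is hereditary, this kernel is a graded
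direct summand of $R^m\oplus F$, so it is generated in degrees at most
$d+\ell$. This proves (b).

Assume (b), and let $u_1,\dots,u_m$ be a basis of $\La_{c+1}$. A finite
homogeneous presentation of $\La_{>c}$ on these generators identifies
$\Hom_\La(\La_{>c},\La)$ with the kernel $Z$ of a homogeneous matrix
acting on $\La^m$, where $\La^m$ is generated in degree $0$. The inclusion
corresponds to $(u_i)\in Z_{c+1}$. By (b), $Z_{c+1}=Z_c\La_1$. Hence
$(u_i)=\sum_az_aa$ with $z_a\in Z_c$, and the $z_a$ define the maps
$\delta_a$. This proves (c).

Assume (c), and put $I_0=(I\cap R_{\le c+1})R$. Choose any graded section
$\sigma$ in degrees at most $c$, and define
$\sigma(u)=\sum_a\sigma(\delta_a(u))a$ recursively in higher degrees. This
is a section. Let $b$ be a vertex or an arrow, and let $u$ be homogeneous.
If $\deg u\le c$, then $b\sigma(u)-\sigma(bu)\in I\cap R_{\le c+1}$.
Otherwise, since the $\delta_a$ are left linear,
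\[b\sigma(u)-\sigma(bu)=
\sum_a\bigl(b\sigma(\delta_a(u))-\sigma(b\delta_a(u))\bigr)a,\]
and this lies in $I_0$ by induction on the degree.
\end{proof}

For each $c$, condition (c) is a finite system of linear equations over
$k$. Trying $c=0,1,2,\dots$ therefore finds a core whenever one exists. So
a single algorithm, given only the relations, serves all algebras
satisfying (b), and it resolves their ungraded modules too.

Condition (b) is akin to universal coherence \cite{P2}, which asks for the
bound $2d$ for right ideals. The syzygy of $x^d$ and $y^d$ shows that
$k[x,y]$ fails (b). Thus a finite core in $kQ$ is necessary for our main
step, but not for the existence of some algorithm.

\section{An obstruction of linear growth}\label{sec:growth}
We show next that the finiteness of $\rtG$ in \cite{GS} cannot be relaxed
to a bound on its growth, even a linear one. This section and the next use
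the following form of Conway's construction \cite{C}. The \emph{orbit} of
$n$ under a partial function $\kappa$ consists of those iterates
$\kappa^j(n)$, $j\ge0$, that are defined.

\begin{lem}\label{lem:conway}
There are an integer $d$, a set $\Delta\subseteq\{2,\dots,d-1\}$ and
positive rationals $c_r$ for $r\in\Delta$, with $c_rr$ and $c_rd$
integers, such that the partial function
\[\kappa(n)=c_rn\qquad(n=r+dm,\ r\in\Delta,\ m\ge0)\]
has no periodic points, and such that the following holds for some
computable sequence $n_0,n_1,\dots$ of positive integers. The orbit of
$n_i$ is finite if and only if it contains $1$, and the set of $i$ for
which this happens is undecidable.
\end{lem}
\begin{proof}
By \cite{M} there is a deterministic counter machine for which it is
undecidable whether it halts when started with $i$ in its first counter
and $0$ in the others. Add a counter that increases at every step, and a
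final phase that empties all counters one unit at a time before halting.
The new machine has no periodic configuration.

Assign distinct primes to the counters and to the non-halting states.
Encode a configuration by the prime of its state, or $1$ for the halting
state, times the primes of the counters raised to their contents. Let $d$
be the product of the squares of all these primes. The domain of $\kappa$
is the set of $n$ divisible by exactly one state prime, and not by its
square. Such an $n$ is a code times a factor prime to $d$, and we let
$\kappa$ perform one step of the machine on the code. This multiplies $n$
by a rational number whose denominator divides $d$. The domain and the
multiplier depend only on $n$ modulo $d$. Take for $n_i$ the code of the
initial configuration with input $i$.
\end{proof}

Let $Q$ have vertices $1,2,3$, a loop $x$ at $1$, a loop $y$ at $2$,
arrows $s$ and $t_r$ ($r\in\Delta$) from $1$ to $2$, and an arrow $b$ from
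$2$ to $3$. Let $I$ be generated by the set $\calG$ consisting of
\[sy-xs,\qquad t_ry^d-x^{c_rd}t_r,\qquad t_ry^rb-x^{\kappa(r)}sb,\qquad
t_ry^jb\quad(0\le j<d,\ j\ne r).\]
Give $y$ a large weight and the other arrows weight one. The first terms
are then the tips. They have no overlaps and none divides another, so
$\calG$ is a Gr\"obner basis \cite{B}. Write $e_i$ for the vertex
idempotents of $\La=kQ/I$, put $t=\sum_rt_r$, and let
\[M_n=e_1\La/\bigl((s-t)\La+x^nsb\La\bigr).\]

\begin{thm}\label{thm:growth}
The number of normal paths of any given length is bounded, and so is the
number of elements of $\rtG$ with tip of any given length. Each $M_n$ has
a finite resolution by finitely generated projective modules. No algorithm
produces, on input $n$, the part $L^2\to L^1\to L^0$ of a resolution of
$M_n$ by finitely generated projective modules.
\end{thm}
\begin{proof}
The normal paths are $e_3$, $x^i$, $x^is$, $x^isb$, $x^it_ry^j$ with
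$j<d$, $y^i$ and $y^ib$. Also $\rtG=\{x^ig\mid i\ge0,\ g\in\calG\}$. This
proves the first assertion.

Let $T$ be the linear operator on $k[x]$ sending $x^m$ to $x^{\kappa(m)}$,
or to $0$ if $\kappa(m)$ is undefined. For $h\in k[x]$ the relations give
$s\,h(y)b=h\,sb$ and $t\,h(y)b=(Th)sb$. Consider the presentation map
\[(s-t,\ x^nsb)\colon e_2\La\oplus e_3\La\to e_1\La.\]
Its source is $k[y]\oplus k[y]b\oplus ke_3$. The map is injective on
$k[y]$, as one sees from the coefficients of the paths $x^is$. On the other
two summands, which form the component at the vertex $3$, it is
$(h,\gamma)\mapsto((1-T)h+\gamma x^n)sb$.

If $Th=h\ne0$, then $\kappa$ permutes the finite set of exponents of $h$,
which is impossible. So $1-T$ is injective. If the orbit of $n$ is finite,
then $x^n=(1-T)\sum_jT^jx^n$. If it is infinite, consider the linear form
that takes $x^m$ to $1$ when the orbit of $m$ is infinite and to $0$
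otherwise. It vanishes on $\Img(1-T)$ but not on $x^n$. We obtain a
resolution
\[0\to(e_3\La)^\epsilon\to e_2\La\oplus e_3\La\to e_1\La\to M_n\to0,\]
where $\epsilon=1$ if the orbit of $n$ is finite and $\epsilon=0$
otherwise. When $\epsilon=1$, the generator of the kernel has
$\gamma\ne0$.

Let $k_3$ be the one-dimensional left module at the vertex $3$. Then
$\Tor_1^\La(M_n,k_3)$ has dimension $1-\epsilon$. This dimension can be
computed by linear algebra from any $L^2\to L^1\to L^0$ as in the
statement. Now apply Lemma \ref{lem:conway}.
\end{proof}

\section{Resolutions over coherent algebras}\label{sec:coherent}
The last theorem concerns one family of modules and says nothing about the
others. In this section we construct an algebra over which every finitely
presented module has a finite resolution by finitely generated projectives,
and yet resolutions cannot be computed. Let $k$ have characteristic zero,
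and keep the notation of Lemma \ref{lem:conway}.

We first run $\kappa$ backwards by means of polynomials. A predecessor is
guessed at each step, and a wrong guess leaves a coefficient that can never
be cancelled. Recording errors in this way is an idea from the
undecidability proofs for wreath products in \cite{LSZ}. What matters here
is that the polynomial also determines all the guesses.

Let $\Gamma$ be the directed graph with vertex set $\{0\}\cup\Delta$ and,
for each $r\in\Delta$, three edges with labels $(\nu,H)$:
\[0\to r\colon\ (2,\ rx-\kappa(r)x^2),\qquad
r\to r\colon\ (1,\ dx-c_rd\,x^2),\qquad r\to0\colon\ (1,\ 0).\]
An edge $t$ with label $(\nu,H)$ acts on $xk[x]$ by $t(F)=F(x^\nu)+H$. For
a walk $w$ starting at $0$, let $F_w$ be the result of applying its edges
in order to the polynomial $x$.

\begin{lem}\label{lem:walks}
A walk $w$ starting at $0$ is determined by its last vertex and $F_w$.
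There is a walk from $0$ to $0$ with $F_w=nx$ if and only if the orbit of
$n$ contains $1$.
\end{lem}
\begin{proof}
Going from $0$ to $r$ and then $m$ times round the loop sends $F$ to
$F(x^2)+ax-\kappa(a)x^2$, where $a=r+dm$. Returning to $0$ changes
nothing. So $w$ is described by its last vertex and a sequence
$a_1,\dots,a_j$ in the domain of $\kappa$. With $a_0=1$, induction gives
\[F_w=a_jx+\sum_{i=1}^j\bigl(a_{i-1}-\kappa(a_i)\bigr)x^{2^{j-i+1}}.\]
From the coefficients of $x,x^2,x^4,\dots$ we recover
$a_j,a_{j-1},a_{j-2},\dots$ in turn. The process ends at the first value
$1$, because $1$ is not in the domain of $\kappa$. Moreover, $F_w=nx$
exactly when $a_j=n$ and $\kappa(a_i)=a_{i-1}$ for all $i$.
\end{proof}

Next we attach pairwise nonisomorphic simple modules to the polynomials.
Let $D$ be the ring of differential operators over $k[x,x^{-1}]$, and put
$\theta=x\frac{d}{dx}$. It has basis $x^i\theta^j$ with $i\in\mathbb Z$
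and $j\ge0$, and $\theta h=h\theta+xh'$ for $h\in k[x,x^{-1}]$. As a
localization of the first Weyl algebra, $D$ is a noetherian hereditary
domain \cite{McR}. For $F\in xk[x]$ put $\nabla_F=\theta-xF'$.

\begin{lem}\label{lem:socle}
If $X$ is a finitely generated right $D$-module, then
\[\sum_{F\in xk[x]}\dim_k\{\xi\in X\mid\xi\nabla_F=0\}<\infty.\]
\end{lem}
\begin{proof}
The term indexed by $F$ is $\dim_k\Hom_D(E_F,X)$, where
$E_F=D/\nabla_FD$. Identify $E_F$ with $k[x,x^{-1}]$. Then
\[h\cdot\nabla_G=x(F-G)'h-xh'.\]
A submodule of $E_F$ is an ideal stable under $h\mapsto xh'$, so $E_F$ is
simple. If $F\ne G$, comparison of highest terms shows that
$h\cdot\nabla_G=0$ only for $h=0$. If $F=G$, the solutions are the
constants. So the $E_F$ are pairwise nonisomorphic and have endomorphism
ring $k$. The sum is therefore at most the length of the socle of $X$,
which is finite because $X$ is noetherian.
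\end{proof}

Let $S$ be a product of copies of $D$, one for each vertex $u$ of $\Gamma$,
with corresponding idempotents $e_u$. An edge $t\colon u\to u'$ with label
$(\nu,H)$ gives an injective endomorphism $\alpha_t$ of $D$, defined by
\[\alpha_t(x)=x^\nu,\qquad\alpha_t(\theta)=\nu^{-1}(\theta-xH').\]
Let $Dt$ be the $S$-bimodule that is free on $t$ as a left $D$-module,
with $t=e_{u'}te_u$ and $ta=\alpha_t(a)t$ for $a\in D$. As a right
$D$-module it is free on $t$ if $\nu=1$, and on $t$ and $xt$ if $\nu=2$.
The chain rule gives
\begin{equation}\label{eq:move}
t\,\nabla_F=\nu^{-1}\nabla_{t(F)}\,t.
\end{equation}
Put $W=\bigoplus_tDt$ and $A=T_S(W)$. Then $A=\bigoplus_wDt_w$, where $w$
runs over all walks and $t_w$ is the product of the edges of $w$, the first
edge being on the right. Lemma \ref{lem:closed} and its mirror image apply,
so $A$ is coherent on both sides. Let $B$ be the left $A$-module defined by
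the exact sequence
\begin{equation}\label{eq:B}
0\to Ae_0\xrightarrow{\cdot\nabla_x}Ae_0\to B\to0,
\end{equation}
where $\nabla_x=\theta-x$. By \eqref{eq:move},
$B=\bigoplus_w(D/D\nabla_{F_w})t_w$, the sum being over the walks starting
at $0$.

\begin{prop}\label{prop:tor}
For every finitely presented right $A$-module $N$, the space
$\Tor_1^A(N,B)$ is finite dimensional.
\end{prop}
\begin{proof}
By \eqref{eq:B}, this space is the kernel of right multiplication by
$\nabla_x$ on $Ne_0$. Lemma \ref{lem:closed}(b) gives an exhaustive
ascending filtration of $N$ by $S$-submodules. Its first term
$N_{\ell-1}$ is finitely generated, and its further factors are
$X\otimes_SW^{\otimes j}$ for $j\ge0$, with $X$ a fixed finitely generated
$S$-module. The dimension of the kernel on $Ne_0$ is at most the sum of
the dimensions of the kernels on the factors.

The contribution of $N_{\ell-1}e_0$ is finite by Lemma \ref{lem:socle}.
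The other factors together give $\bigoplus_wXe_{u(w)}\otimes t_w$, where
$w$ runs over the walks starting at $0$ and $u(w)$ is the last vertex of
$w$. By \eqref{eq:move}, $\nabla_x$ acts on the summand of $w$ as a nonzero
multiple of $\nabla_{F_w}$ acts on $Xe_{u(w)}$. For each of the finitely
many vertices $u$, the polynomials $F_w$ with $u(w)=u$ are distinct, by
Lemma \ref{lem:walks}. Hence the total is finite, by Lemma
\ref{lem:socle}.
\end{proof}

Our algebra is the triangular matrix algebra
\[\La=\begin{pmatrix}A&B\\0&k\end{pmatrix}.\]
Let $e$ and $e_\infty$ be the identity elements of its corners $A$ and $k$.
For $n\ge1$ put $M_n=e_0\La/(\theta-nx)e_0\La$.

\begin{thm}\label{thm:coherent}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item[(a)] $\La\cong kQ/I$, where $I$ has a finite Gr\"obner basis whose
tips all have length two.
\item[(b)] $\La$ is left and right coherent, and has right global
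dimension two.
\item[(c)] If $k$ is computable, no algorithm produces, on input $n$, the
part $L^3\to L^2\to L^1\to L^0$ of a resolution of $M_n$ by finitely
generated projective modules.
\end{enumerate}
\end{thm}
\begin{proof}
(a) The vertices of $Q$ are those of $\Gamma$ and a vertex $\infty$. At
each vertex of $\Gamma$ there are loops $x$, $y$, $\theta$, with $y$
standing for $x^{-1}$. Each edge $t\colon u\to u'$ gives an arrow $t$ from
$u'$ to $u$, and if $\nu=2$ it gives a second arrow $t'$, standing for
$xt$. An arrow $b$ from $0$ to $\infty$ stands for the generator of $B$.
These elements generate $\La$. At each vertex $u$ of $\Gamma$ we have
\[xy=e_u,\qquad yx=e_u,\qquad\theta x=x\theta+x,\qquad
\theta y=y\theta-y,\]
and at the vertex $0$ we have $\theta b=xb$. For an edge with label
$(1,H)$ we have
\[xt=tx,\qquad yt=ty,\qquad\theta t=t\theta+t\,xH'.\]
For the edge $0\to r$ we have
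\begin{gather*}
xt=t',\qquad xt'=tx,\qquad yt=t'y,\qquad yt'=t,\\
\theta t=2t\theta+rt'-2\kappa(r)tx,\qquad
\theta t'=2t'\theta+t'+r\,tx-2\kappa(r)t'x.
\end{gather*}
Give the loops $\theta$ weight three and all other arrows weight one. Order
the arrows so that the loops $\theta$ come highest, followed by the loops
$x$ and $y$. Then the left sides above are the tips.

Apart from $e_\infty$, a path divisible by no tip is a path in the arrows
$t$ and $t'$ followed by one of $x^i\theta^j$, $y^i\theta^j$, $x^ib$ or
$y^ib$. These paths give a basis of $\La$. Indeed, the arrows $t$ and $t'$
are right $D$-bases of the bimodules $Dt$, and
$B=Ae_0\otimes_DD/D\nabla_x$. So the listed relations form a Gr\"obner
basis of the kernel of $kQ\to\La$.

(b) For every right $A$-module $N$ there is the standard exact sequence
\[0\to N\otimes_SW\otimes_SA\to N\otimes_SA\to N\to0.\]
Since $S$ is hereditary and $A$ is flat as a left $S$-module, $A$ has right
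global dimension at most two.

Let $Z$ be the kernel of a map $\La^m\to\La^{m'}$ of free right modules, of
any ranks. Multiplying on the right by $e$ gives a map
$\varphi\colon A^m\to A^{m'}$. Its kernel $Ze$ is projective over $A$. Put
$N=\Coker\varphi$. By \eqref{eq:B} we have $\Tor_2^A(N,B)=0$, so
$Ze\otimes_AB\to B^m$ is injective. Hence the submodule $Ze\La$ is
isomorphic to $Ze\otimes_Ae\La$ and is projective. The quotient $Z/Ze\La$
is annihilated by $e$, so it is a direct sum of copies of the projective
module $e_\infty\La=k$. Thus $Z$ is projective, and $\La$ has right global
dimension at most two. Equality follows from the proof of (c).

Now let $m$ and $m'$ be finite. Then $Ze$ is finitely generated, because
$A$ is right coherent. The subspace $\Ker(\varphi\otimes B)=Z\cap B^m$ has
codimension at most $m$ in $Ze_\infty\subseteq B^m\oplus k^m$, and
\[\Ker(\varphi\otimes B)/ZeB\cong\Tor_1^A(N,B).\]
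By Proposition \ref{prop:tor}, $Z/Ze\La$ is finite dimensional. So $Z$ is
finitely generated, and $\La$ is right coherent.

If instead $Z$ is the kernel of a map of finitely generated free left
modules, then $e_\infty Z$ is finite dimensional. Also $eZ$ is the kernel
of a map $(A\oplus B)^m\to(A\oplus B)^{m'}$ of finitely presented left
$A$-modules, so it is finitely generated. Hence $\La$ is left coherent.

(c) Consider left multiplication by $\theta-nx$ on
$e_0\La=e_0A\oplus e_0B$. It is injective on $e_0A$, which is a free left
$D$-module. The module $e_0B$ is the direct sum of the modules
$D/D\nabla_{F_w}\cong k[x,x^{-1}]$ over the walks $w$ from $0$ to $0$. On
such a summand the map is
\[h\mapsto xh'+x(F_w-nx)'h.\]
As in Lemma \ref{lem:socle}, its kernel is $k$ if $F_w=nx$ and is zero
otherwise. By Lemma \ref{lem:walks} there is a resolution
\[0\to(e_\infty\La)^\epsilon\to e_0\La\xrightarrow{\theta-nx}e_0\La\to
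M_n\to0,\]
where $\epsilon=1$ if the orbit of $n$ contains $1$ and $\epsilon=0$
otherwise.

Let $k_\infty$ be the one-dimensional left module at the vertex $\infty$.
Then $\Tor_2^\La(M_n,k_\infty)$ has dimension $\epsilon$. This dimension
can be computed from any $L^3\to L^2\to L^1\to L^0$ as in the statement,
and Lemma \ref{lem:conway} completes the proof.
\end{proof}

The proof shows that one cannot even decide for which $n$ left
multiplication by $\theta-nx$ is injective on $e_0\La$. The example lies
close to the range of Theorem \ref{thm:algorithm}: that theorem, with
$I=0$, resolves every finitely presented $A$-module, and $\La$ has only one
more vertex than $A$.

Characteristic zero is used in Lemmas \ref{lem:walks} and \ref{lem:socle},
and $\La$ is not noetherian. We do not know whether an algebra as in
Theorem \ref{thm:coherent} exists over a finite field, or whether a right
noetherian one exists over $\mathbb Q$.

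\end{document}
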